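\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
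\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title[Unique Dilations for Rank 2 Graph Algebras]
{Unique Dilations and the Universal Tensor Algebra of a Rank 2 Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a unitary matrix in $M_m(\bC)\ot M_n(\bC)$. Davidson, Power
and Yang showed that a defect free pair of $u$-commuting row
contractions has a unique minimal dilation to row isometries. We
replace their hypothesis by a necessary and sufficient one: the cyclic
row isometric coextension is unique if and only if one of two natural
factorizations is regular. We also find the C*-envelope of Solel's
universal tensor algebra $\T_+(X_u)$. For all $m,n\ge2$ and all $u$ it
is the whole universal Toeplitz algebra, which is not exact. Finally,
we prove a von Neumann inequality, sharp for every such $u$, which
compares $\T_+(X_u)$ with the Fock space algebra $\A_u$. In particular
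there are always row contractive representations which are unbounded
on $\A_u$.
\end{abstract}

\maketitle

\section{Introduction}

Davidson, Power and Yang \cite{DPY} developed a dilation theory for the
single vertex rank 2 graphs of Kumjian and Pask \cite{KP}. Its objects
are pairs of row contractions $A=[A_1\dots A_m]$ and $B=[B_1\dots B_n]$
such that
\[
 A_iB_j=\sum_{i',j'}u_{(i,j),(i',j')}B_{j'}A_{i'},
\]
where $u$ is a fixed unitary matrix. The graphs correspond to
permutation matrices. Two operator algebras go with these relations.
One is the algebra $\A_u$ of creation operators on a Fock space. The
other is Solel's tensor algebra $\T_+(X_u)$, which is universal for all
such pairs \cite{Sol}.

Solel proved that every pair dilates to a pair of row isometries, and
in general it does so in many ways. It is shown in
\cite[Theorem~5.1]{DPY} that the minimal dilation is unique when the
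pair is \emph{defect free}, that is, when $AA^*=I=BB^*$. The defect
free theory has since been carried over to product systems over
$\bZ_+^k$; see Skalski \cite{Ska} and Fuller \cite{Ful}. Solel
\cite{Sol2} has treated regular dilations, which are unique within
their own class.

In this paper we find the exact condition for uniqueness. The row
$C=[A_iB_j]$ can be factored in two orders. We show in
Theorem~\ref{T:unique} that the minimal dilation in Solel's sense is
unique if and only if at least one of the two factorizations is regular
in the sense of Sz.-Nagy and Foia\c{s}. When the ranks
$\delta_A,\delta_B,\delta_C$ of $I-AA^*$, $I-BB^*$, $I-CC^*$ are
finite, the condition is
\[
 \delta_C=\min\{\delta_A+m\delta_B,\ \delta_B+n\delta_A\}.
\]
The same theorem settles uniqueness for the wider notions of minimal
dilation used in \cite{DPY}, and it contains the defect free theorem.
Regular factorizations entered uniqueness questions through the work
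of Ando, Ceau\c{s}escu and Foia\c{s} on commutant lifting \cite{ACF},
which is the model for our criterion. For two commuting contractions,
Ball and Sau \cite{BS} showed that the minimal Ando lift is unique when
both factorizations are regular. Our concern is with rows.

The C*-envelope of $\A_u$ is the generalised Cuntz algebra $\cO_{X_u}$
\cite[Theorem~3.6]{DPY}; for graphs this is due to Katsoulis and Kribs
\cite{KK}. That result has been extended to the Fock tensor algebras of
very general product systems by Dor-On and Katsoulis \cite{DoK} and by
Sehnem \cite{Seh}. Their theorems do not cover the universal algebra
$\T_+(X_u)$, and to our knowledge its envelope was known only when $m$
or $n$ is $1$. It is then $\cO_{X_u}$ \cite{DPY,DK}. We show in
Theorem~\ref{T:env} that in all the remaining cases
\[
 \cenv(\T_+(X_u))=\T(X_u),
\]
where $\T(X_u)$ is Fowler's universal C*-algebra for row isometric
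pairs \cite{Fow}. Thus no Cuntz relation holds in the envelope.

For the flip graph, \cite[Example~4.2]{DPY} gives a row contractive
pair which increases the $\A_u$-norm of a polynomial by the factor
$\sqrt2$. Popescu \cite{Pop3} has obtained Ando type inequalities for
commuting rows in terms of multi-analytic operators. We compare the
universal norm directly with the Fock norm. If a matrix polynomial $p$
involves only $\nu$ different degrees in the second set of variables,
then
\[
 \|p(A,B)\|\le\sqrt\nu\,\|p\|_{\A_u}.
\]
Theorem~\ref{T:vN} shows that the constant is best possible for every
$\nu$ and every $u$ with $m,n\ge2$.

An important tool is a model for row isometric pairs of the kind
introduced by Berger, Coburn and Lebow \cite{BCL}. Saini, Trivedi and
Veerabathiran \cite{STV} gave such a model for product systems over
$\bZ_+^2$. The form that we use comes from the twist by a unitary in the
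proof of \cite[Theorem~4.6]{DPY}. What matters for us is that its
parameter is subject to no constraint, and so can be perturbed.

We do not obtain a criterion for uniqueness within the smaller class of
$*$-dilations. Example~\ref{E:star} shows that the defect free
condition is not necessary there either.

\section{Representations and a model for row isometric pairs}

Let $E=\bC^m$ and $F=\bC^n$ have orthonormal bases $e_1,\dots,e_m$ and
$f_1,\dots,f_n$. The unitary $u$ identifies $E\ot F$ with $F\ot E$, and
we call this space $G$. It thereby identifies every tensor product of
$k$ copies of $E$ and $l$ copies of $F$ with
$X_{k,l}=E^{\ot k}\ot F^{\ot l}$. We make these identifications without
comment, so that $X_d\ot X_{d'}=X_{d+d'}$ for $d,d'\in\bZ_+^2$.
Elements of $X_{k,l}$ are \emph{homogeneous}, with $e$-degree $k$ and
$f$-degree $l$, and finite sums of them are \emph{polynomials}.
Polynomials act by left multiplication on the Fock space
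$\cH_u=\bigoplus X_{k,l}$. This representation is denoted by $\lambda$,
and $\A_u$ is the norm closure of its range.

A \emph{representation} $\sigma$ is a unital homomorphism of the
polynomials into $B(\cH)$. Define $\sigma_d:X_d\ot\cH\to\cH$ by
$\sigma_d(x\ot h)=\sigma(x)h$. Then $\sigma$ is determined by the rows
$A=\sigma_{1,0}$ and $B=\sigma_{0,1}$, which are subject only to
\[
 A(I_E\ot B)=B(I_F\ot A)\quad\text{on } G\ot\cH .
\]
We write $\sigma=(A,B)$. It is \emph{row contractive}, \emph{row
isometric}, \emph{defect free}, or a \emph{$*$-representation} according
as $A$ and $B$ are both contractions, isometries, coisometries, or
unitaries. The operator algebra $\T_+(X_u)$ is universal for row
contractive representations. The C*-algebras $\T(X_u)$ and $\cO_{X_u}$
are universal for row isometric representations and for
$*$-representations respectively.

\begin{defn}
A representation $\pi$ on $\K\supset\cH$ is a \emph{dilation} of
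$\sigma$ if $\cH$ is semi-invariant for $\pi$ and $\pi$ compresses to
$\sigma$. It is a \emph{coextension} if in addition $\cH$ is
coinvariant. A dilation is \emph{minimal} if no proper reducing
subspace contains $\cH$, and \emph{cyclic} if no proper invariant
subspace does. Uniqueness always means uniqueness up to a unitary
equivalence which fixes $\cH$. A row contractive $\sigma$ is
\emph{maximal} if $\cH$ reduces every row contractive dilation.
\end{defn}

Cyclic coextensions are the minimal dilations of \cite{Sol}. Note that
every $*$-representation is maximal. We use three known results.
\begin{enumerate}
\item[(A)] Every row contractive representation has a row isometric
coextension. Hence $\T_+(X_u)$ sits completely isometrically in
$\T(X_u)$ \cite[Theorem~4.4 and Corollary~4.8]{Sol}.
\item[(B)] Every row contractive representation has a maximal dilation,
and every maximal representation extends to a $*$-homomorphism of
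$\cenv(\T_+(X_u))$ \cite{DMc}.
\item[(C)] $\cenv(\A_u)=\cO_{X_u}$, and a representation dilates to a
$*$-representation if and only if it is completely contractive on
$\A_u$ \cite[Theorems~3.6 and~3.8]{DPY}.
\end{enumerate}

We now describe the model. A \emph{triple} $(\cP,\Q,U)$ consists of two
Hilbert spaces $\cP$, $\Q$ and a unitary $U:\W_1\to\W_2$, where
\[
 \W_1=\cP\oplus(E\ot\Q),\qquad \W_2=\Q\oplus(F\ot\cP).
\]
Put $\K_i=\bigoplus_{k\ge0}X_{k,k}\ot\W_i$, and let
$\hat U=\bigoplus_k I\ot U:\K_1\to\K_2$. Regrouping the summands gives
\[
 \K_1=\cP\oplus(E\ot\K_2),\qquad \K_2=\Q\oplus(F\ot\K_1).
\]
Let $s:E\ot\K_2\to\K_1$ and $t:F\ot\K_1\to\K_2$ be the inclusions, and
define row isometries on $\K_1$ by
\[
 S_U=s(I_E\ot\hat U),\qquad T_U=\hat U^*t .
\]
The maps $s(I\ot t)$ and $t(I\ot s)$ are the shifts $G\ot\K_i\to\K_i$
for $i=1,2$, and $\hat U$ intertwines them. So $S_U(I\ot T_U)$ and
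$T_U(I\ot S_U)$ both equal the shift on $\K_1$. Thus $\pi_U=(S_U,T_U)$
is a row isometric representation. For $e\in E$, $f\in F$, $p\in\cP$
and $q\in\Q$ we have
\begin{equation}\label{E:model}
\begin{aligned}
 \ker S_U^*&=\cP, &\qquad S_U(e\ot U^*q)&=e\ot q,\\
 \ker T_U^*&=U^*\Q, &\qquad T_U(f\ot p)&=U^*(f\ot p).
\end{aligned}
\end{equation}
The construction respects direct sums. For fixed $\cP$ and $\Q$, the
rows $S_U$ and $T_U$ depend norm continuously on $U$.

\begin{lem}\label{L:wold}
Every row isometric representation is unitarily equivalent to the
direct sum of some $\pi_U$ and a $*$-representation.
\end{lem}

\begin{proof}
Let $\pi=(S,T)$ act on $\K$. Put $\cP=\ker S^*$, $\Q=\ker T^*$ and
$\W=\ker\pi_{1,1}^*$. Since $\pi_{1,1}=S(I\ot T)=T(I\ot S)$, we have
\[
 \W=\cP\oplus S(E\ot\Q)=\Q\oplus T(F\ot\cP).
\]
This gives unitaries $\iota_i:\W_i\to\W$. Set $U=\iota_2^*\iota_1$.

The Wold decomposition of the row isometry $\pi_{1,1}$ \cite{Pop1} is
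$\K=\K_0\oplus\K_*$, where $\K_0=\bigoplus_k\pi_{k,k}(X_{k,k}\ot\W)$
and $\K_*=\bigcap_k\ran\pi_{k,k}$. The unitaries $\Omega_i:\K_i\to\K_0$
given by $\Omega_i(x\ot w)=\pi(x)\iota_iw$ satisfy
\[
 \Omega_2\hat U=\Omega_1,\quad \Omega_1s=S(I\ot\Omega_2),\quad
 \Omega_2t=T(I\ot\Omega_1).
\]
So $\K_0$ is invariant and $\pi|_{\K_0}\simeq\pi_U$. The subspace
$\K_*$ is also invariant, because $X_d\ot X_{k,k}=X_{k,k}\ot X_d$. On
$\K_*$ the row $\pi_{1,1}$ is surjective, and hence so are $S$ and $T$.
\end{proof}

\section{$\T(X_u)$ and the C*-envelope}

In this section we show that when $m,n\ge2$, every $\pi_U$ is a direct
summand of a norm limit of maximal representations. We first record the
equations which a dilation of $\pi_U$ must satisfy.

\begin{lem}\label{L:eqns}
Let $\rho$ be a row contractive dilation of $\pi_U$ on $\K_1\oplus\cL$.
Then there are operators $x:\cP\to E\ot\cL$, $y:\Q\to F\ot\cL$ and
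$z:\W_1\to G\ot\cL$ with the following properties.
\begin{enumerate}
\item $z(e\ot q)=e\ot yq$ and $zU^*(f\ot p)=f\ot xp$.
\item If $xp=0$ then $zp=0$, and if $yq=0$ then $zU^*q=0$.
\item If $z=0$ then $\K_1$ reduces $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=(S,T)$. The contraction $S$ compresses to the isometry
$S_U$. So $S\eta=S_U\eta$ and $S^*S_U\eta=\eta$ for $\eta\in E\ot\K_1$,
and the same holds for $T$. In particular $\K_1$ is invariant. By
\eqref{E:model}, $S^*$ maps $\cP$ into $E\ot\cL$, and $T^*$ maps
$U^*\Q$ into $F\ot\cL$. Define
\[
 xp=S^*p,\qquad yq=T^*U^*q,\qquad zw=(I_G\ot P_\cL)\rho_{1,1}^*w .
\]
Now $\rho_{1,1}^*=(I\ot T^*)S^*=(I\ot S^*)T^*$, which gives (2). By
\eqref{E:model},
\[
 \rho_{1,1}^*(e\ot q)=(I\ot T^*)S^*S_U(e\ot U^*q)=e\ot yq,
\]
and similarly $\rho_{1,1}^*U^*(f\ot p)=f\ot xp$. This is (1).

If $z=0$, then $x=0$ and $y=0$ by (1). As $\K_1=\cP\oplus\ran S_U$, it
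follows that $S^*\K_1\subset E\ot\K_1$. Likewise
$T^*\K_1\subset F\ot\K_1$.
\end{proof}

The next lemma is the only place in the proof where $u$ plays a role.
Set
\[
 F_{i,j}=\{f\in F: e_i\ot f\in f_j\ot E\}.
\]

\begin{lem}\label{L:pigeon}
If $m,n\ge2$, then $F_{1,j}\cap F_{2,k}=\{0\}$ for some $j$ and $k$.
\end{lem}

\begin{proof}
The subspaces $f_j\ot E$ of $G$ are pairwise orthogonal. Hence so are
$F_{i,1},\dots,F_{i,n}$ for each fixed $i$. Therefore the $n^2$
subspaces $F_{1,j}\cap F_{2,k}$ of $F$ are pairwise orthogonal, and
$n^2>n=\dim F$.
\end{proof}

\begin{lem}\label{L:perturb}
Let $m,n\ge2$ and let $(\cP,\Q,U)$ be a triple. There is a triple
$(\cP',\Q',V)$ and a norm continuous path of triples
$(\cP\oplus\cP',\Q\oplus\Q',U_\alpha)$, for $0\le\alpha\le\pi/2$, such
that $U_0=U\oplus V$ and $\pi_{U_\alpha}$ is maximal for all
$\alpha>0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be an infinite dimensional Hilbert space with
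$\dim\Lambda\ge\dim\W_1$. Put $\cP'=\Lambda\oplus\Lambda$ and
$\Q'=\Lambda$, and form the corresponding spaces $\W_1'$ and $\W_2'$.
With $j,k$ as in Lemma~\ref{L:pigeon}, define
\begin{equation}\label{E:V}
 V(e_1\ot h)=f_j\ot(h\oplus0),\quad V(e_2\ot h)=f_k\ot(0\oplus h)
\end{equation}
for $h\in\Q'$. This map is isometric. The complement of its domain
contains $\cP'$ and the complement of its range contains $\Q'$, so both
have dimension $\dim\Lambda$. Extend $V$ to a unitary from $\W_1'$ onto
$\W_2'$.

Choose an isometry $\kappa$ from $\W_1$ into the summand $\cP'$ of
$\W_1'$. Let $R_\alpha$ be the unitary on $\W_1\oplus\W_1'$ with
\[
 R_\alpha w=(\cos\alpha)w+(\sin\alpha)\kappa w,\qquad
 R_\alpha\kappa w=-(\sin\alpha)w+(\cos\alpha)\kappa w
\]
for $w\in\W_1$, and which is the identity on
$\W_1'\ominus\kappa\W_1$. Set $U_\alpha=(U\oplus V)R_\alpha$. Then
\eqref{E:V} holds with $U_\alpha$ in place of $V$.

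Fix $\alpha>0$ and a row contractive dilation of $\pi_{U_\alpha}$, and
let $x,y,z$ be given by Lemma~\ref{L:eqns}. From \eqref{E:V} and
property (1),
\[
 e_1\ot yh=f_j\ot x(h\oplus0),\qquad e_2\ot yh=f_k\ot x(0\oplus h)
\]
for $h\in\Q'$. So $yh$ lies in $(F_{1,j}\cap F_{2,k})\ot\cL=\{0\}$. Thus
$y$ vanishes on $\Q'$, and the same equations show that $x$ vanishes on
$\cP'$. By (1) and (2), $z$ vanishes on $\W_1'$ and $zU_\alpha^*$
vanishes on $\W_2'$. Hence for $w\in\W_1$,
\[
 0=z\kappa w
  =zU_\alpha^*\big(-(\sin\alpha)Uw+(\cos\alpha)V\kappa w\big)
  =-(\sin\alpha)\,zU_\alpha^*Uw .
\]
So $zU_\alpha^*$ vanishes on $U\W_1=\W_2$ as well. Therefore $z=0$, and
(3) shows that $\pi_{U_\alpha}$ is maximal.
\end{proof}

\begin{thm}\label{T:env}
If $m,n\ge2$, then $\cenv(\T_+(X_u))=\T(X_u)$ for every unitary $u$.
\end{thm}

\begin{proof}
By (A) there is a quotient map of $\T(X_u)$ onto $\cenv(\T_+(X_u))$
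which fixes the generators. Let $a$ be in its kernel. We regard row
isometric representations as representations of $\T(X_u)$. By (B), each
maximal one annihilates $a$, and in particular each $*$-representation
does.

Given a triple $(\cP,\Q,U)$, take $V$ and $U_\alpha$ from
Lemma~\ref{L:perturb}. The map $\alpha\mapsto\pi_{U_\alpha}(b)$ is norm
continuous when $b$ is a generator, and hence for every $b\in\T(X_u)$.
Thus
\[
 \pi_U(a)\oplus\pi_V(a)=\lim_{\alpha\to0^+}\pi_{U_\alpha}(a)=0 .
\]
By Lemma~\ref{L:wold}, every representation of $\T(X_u)$ annihilates
$a$. So $a=0$.
\end{proof}

\begin{cor}\label{C:exact}
If $m,n\ge2$, then $\cenv(\T_+(X_u))$ is not exact. Consequently
$\T_+(X_u)$ is not completely isometrically isomorphic to any unitary
relation algebra $\A_v$.
\end{cor}

\begin{proof}
Let $g_1,g_2$ be unitaries on $\ell^2$ which generate the full
C*-algebra of the free group $\mathbb F_2$. Take $\cP=\Q=\ell^2$. Let
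$U$ map $\cP$ identically onto $\Q$, and map $E\ot\Q$ onto $F\ot\cP$ in
such a way that
\[
 U(e_1\ot h)=2^{-1/2}(f_1\ot g_1h+f_2\ot g_2h).
\]
This is possible since both complements are infinite dimensional. Let
$P=I-S_US_U^*$ be the projection onto $\cP$. By \eqref{E:model},
\[
 \pi_U(f_j)^*\pi_U(e_1)P=2^{-1/2}g_jP\qquad(j=1,2).
\]
So $\ca(\mathbb F_2)$ embeds in a quotient of $\T(X_u)$. Exactness
passes to quotients and subalgebras, and $\ca(\mathbb F_2)$ is not exact
\cite[\S\S3.7, 9.4]{BO}. Hence $\T(X_u)$ is not exact.

On the other hand, $\cenv(\A_v)=\cO_{X_v}$ carries an action of $\bT^2$
whose fixed point algebra is UHF \cite[\S3]{DPY}. So it is nuclear
\cite[\S4.5]{BO}.
\end{proof}

\section{Row Contractive Representations and the Fock Norm}

We now measure how far a row contractive representation can be from
contractive on $\A_u$. The extreme cases come from representations
which trade $f$'s for $e$'s.

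\begin{lem}\label{L:trade}
Let $a,b\ge1$ and let $\varphi:X_{0,b}\to X_{a,0}$ be an isometry. There
is a row isometric representation $\rho$ on
$\bigoplus_{k\ge0}\bigoplus_{0\le l<b}X_{k,l}$ in which the $e_i$ act by
left multiplication, no generator lowers $k$, and the vector
$\xi=1\in X_{0,0}$ satisfies
\[
 \rho(y\ot v)\xi=\rho(y\ot\varphi v)\xi
\]
for all $v\in X_{0,b}$ and all homogeneous $y$.
\end{lem}

\begin{proof}
Let $S$ be left multiplication. Let $T$ be left multiplication on
$F\ot X_{k,l}$ when $l<b-1$. On $F\ot X_{k,b-1}=X_{k,0}\ot X_{0,b}$, let
$T=I\ot\varphi$, with values in $X_{k+a,0}$. Both rows are isometries,
since they map distinct summands isometrically into distinct summands.
On $G\ot X_{k,l}$, each of $S(I\ot T)$ and $T(I\ot S)$ is the
identification with $X_{k+1,l+1}$, followed by $I\ot\varphi$ if $l+1=b$.
So $\rho=(S,T)$ is a representation. Finally
$\rho(v)\xi=\varphi v=\rho(\varphi v)\xi$.
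\end{proof}

\begin{eg}\label{E:flip}
Consider the flip relations $e_if_j=f_ie_j$ with $m=n=2$. A word is
determined by its degree and its string of subscripts. Fix $r\ge1$. For
$0\le l\le r$, let $x_l$ be the word of $f$-degree $l$ with string
$1^r2^{r-l}1$, where exponents denote repetition. None of these strings
is an initial segment of another. So the $\lambda(x_l)$ have orthogonal
ranges, and $p=\sum_l x_l$ has $\|\lambda(p)\|=\sqrt{r+1}$.

Take $\varphi(f_1)=e_2e_1$ and $\varphi(f_2)=e_1e_1$ in
Lemma~\ref{L:trade}. For $l\ge1$ we can write $x_l$ with last letter
$f_1$, and replacing this letter by $e_2e_1$ produces $x_{l-1}$. So all
the vectors $\rho(x_l)\xi$ coincide, and $\|\rho(p)\|=r+1$.
\end{eg}

For general $u$ there need not be suitable words with orthogonal
ranges. We obtain approximate orthogonality by choosing $\varphi$ at
random, using the following case of Tropp's bounded differences
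inequality \cite[Corollary~7.5]{Tro}. Let $Z$ be a function of $N$
independent random variables with values in the $d_1\times d_2$
matrices. If a change in one variable changes $Z$ by at most $c$ in
norm, then
\begin{equation}\label{E:tropp}
 \mathbb P\big(\|Z-\mathbb EZ\|\ge\delta\big)
 \le(d_1+d_2)\,e^{-\delta^2/(8Nc^2)} .
\end{equation}
This is the self-adjoint statement in \cite{Tro} applied to
$\left[\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right]$.

\begin{thm}\label{T:vN}
Let $p$ be a matrix of polynomials in which at most $\nu$ different
$f$-degrees occur. Then
\[
 \|\sigma(p)\|\le\sqrt\nu\,\|\lambda(p)\|
\]
for every row contractive representation $\sigma$. If $m,n\ge2$, then
the constant $\sqrt\nu$ is best possible for every $u$ and every $\nu$.
This remains so when $p$ is a scalar polynomial with $\nu$ homogeneous
terms and $\sigma$ is finite dimensional.
\end{thm}

\begin{proof}
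By (A) we may suppose that $\sigma$ is row isometric. Write
$p=\sum_vf_vq_v$, where the $f_v$ are the words in the $f_j$, and the
$q_v$ are matrix polynomials in the $e_i$. Let $p_l$ be the sum of the
terms with $|v|=l$. For any vector $\zeta$,
\[
 \|\sigma(p)\zeta\|^2\le\nu\sum_l\|\sigma(p_l)\zeta\|^2
 =\nu\sum_v\|\sigma(q_v)\zeta\|^2 .
\]
By Popescu's von Neumann inequality \cite{Pop2}, the norm of the column
$[\sigma(q_v)]_v$ is at most the norm of the column $[\lambda(q_v)]_v$
restricted to $\cH_E=\bigoplus_kX_{k,0}$. The subspaces $f_v\ot\cH_E$ of
$\cH_u$ are pairwise orthogonal. So the latter norm is that of
$\lambda(p)$ restricted to $\cH_E$. This proves the inequality.

Now let $m,n,\nu\ge2$ and $0<\delta<1/2$. There are arbitrarily large
$a,b$ for which $M=m^a$ and $N=n^b$ satisfy
\[
 N\le M\quad\text{and}\quad(N/M)^\nu\ge1-\delta .
\]
Indeed, if $\log n/\log m$ is rational we can take $M=N$, and otherwise
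its multiples are dense modulo $1$. Note that $M\le2N$. Fix an
injection $v\mapsto v'$ from the $N$ basis words of $X_{0,b}$ into the
$M$ basis words of $X_{a,0}$. For $\omega\in\bT^N$, define an isometry
by $\varphi(v)=\omega_vv'$, and let $\rho$ be given by
Lemma~\ref{L:trade}.

For $0\le l<\nu$ put $Y_l=X_{a(\nu-1-l),\,bl}$, and let $D=\dim Y_0$.
Then $\dim Y_l=(N/M)^lD$. Applying $\varphi$ to a last factor $X_{0,b}$
gives isometries $R_l=I\ot\varphi:Y_l\to Y_{l-1}$ for $l\ge1$. Set
$V_0=I$ and $V_l=R_1\cdots R_l:Y_l\to Y_0$. By Lemma~\ref{L:trade},
$\rho(y)\xi=V_ly$ for $y\in Y_l$. Define
\[
 x_l=D^{-1/2}\sum_ww\ot V_l^*w,\qquad p=\sum_{l=0}^{\nu-1}x_l,
\]
where $w$ runs over the basis words of $Y_0$. Each $x_l$ is homogeneous
of norm at most $1$, and $x_0$ is a unit vector in the space of $\rho$.
We have
\[
 \ip{\rho(x_l)\xi,x_0}=D^{-1}\operatorname{tr}(V_lV_l^*)=(N/M)^l
 \ge1-\delta .
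\]
Let $\sigma$ be the compression of $\rho$ to the sum of those $X_{k,l}$
with $k\le2a(\nu-1)$ and $l<b$. This subspace is finite dimensional and
coinvariant, and it contains $\xi$ and $x_0$. Hence for every $\omega$,
\begin{equation}\label{E:lower}
 \|\sigma(p)\|\ge\nu(1-\delta).
\end{equation}

It remains to choose $\omega$ so that $\|\lambda(p)\|$ is nearly
$\sqrt\nu$. Fix $k<l$ and put $r=l-k$. For a linear map
$\Theta:Y_l\to Y_k$, set
\[
 \tau(\Theta)=D^{-1}\sum_y\lambda(y)^*\lambda(\Theta y),
\]
where $y$ runs over an orthonormal basis of $Y_l$. If
$\Theta=\ip{\,\cdot\,,y_1}y_2$, then
$\tau(\Theta)=D^{-1}\lambda(y_1)^*\lambda(y_2)$. So
$\|\tau(\Theta)\|\le\|\Theta\|_1/D$ for all $\Theta$, where
$\|\cdot\|_1$ is the trace norm. Expanding $V_l^*w$ in the basis of
$Y_l$ gives
\begin{align*}
 Z(\omega):=\lambda(x_l)^*\lambda(x_k)
 &=D^{-1}\sum_w\lambda(V_l^*w)^*\lambda(V_k^*w)\\
 &=\tau(V_k^*V_l)=\tau(R_{k+1}\cdots R_l).
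\end{align*}
Let the $\omega_v$ be independent and uniformly distributed on $\bT$. We
check three things.

First, $Z$ is a homogeneous polynomial of degree $r\ge1$ in $\omega$. So
$\mathbb EZ=0$.

Second, a change in one $\omega_v$ alters each $R_i$ by an operator of
norm at most $2$ and rank at most $D/N$. So it alters
$R_{k+1}\cdots R_l$ by at most $2\nu D/N$ in trace norm, and alters $Z$
by at most $2\nu/N$ in norm.

Third, $Z$ may be regarded as an $M^r\times N^r$ matrix. For, after
cancelling common left factors, each $\tau(\Theta)$ is a linear
combination of operators $\lambda(y_1)^*\lambda(y_2)$ with
$y_1\in X_{0,br}$ and $y_2\in X_{ar,0}$. Such a combination vanishes on
the summands of $\cH_u$ of $f$-degree less than $br$. It maps the
remaining part $X_{0,br}\ot\cH_u$ into $X_{ar,0}\ot\cH_u$ as $Z_0\ot I$,
where $Z_0$ is its restriction to $X_{0,br}$.

By \eqref{E:tropp}, the probability that $\|Z\|\ge\delta$ for some pair
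$k<l$ is at most
\[
 \nu^2(2N)^\nu e^{-\delta^2N/(32\nu^2)} .
\]
This is less than $1$ when $N$ is large. So for some $\omega$,
\[
 \|\lambda(p)\|^2\le\sum_{k,l}\|\lambda(x_l)^*\lambda(x_k)\|
 \le\nu+\nu^2\delta .
\]
Comparing this with \eqref{E:lower} and letting $\delta\to0$ completes
the proof.
\end{proof}

In particular the constant for polynomials of $f$-degree at most $r$ is
at most $\sqrt{r+1}$, and Example~\ref{E:flip} attains it. We have not
determined this second constant for each individual $u$.

\begin{cor}
For any $u$ the following are equivalent.
\begin{enumerate}
\item $\min\{m,n\}=1$.
\item Every row contractive representation dilates to a
$*$-representation.
\item Every row contractive representation is bounded on $\A_u$.
\item $\T_+(X_u)$ and $\A_u$ are completely isometrically isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
That (1) implies (2) is known; see the end of \cite[\S4]{DPY}, and
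\cite{DK}. By (C), (2) implies (3) and (4). Suppose that $m,n\ge2$. Then
(4) fails by Corollary~\ref{C:exact}. A direct sum over $\nu$ of nearly
extremal representations from Theorem~\ref{T:vN} shows that (3) fails.
\end{proof}

\section{Uniqueness of Dilations}

Here $m,n\ge1$ are arbitrary. For a contraction $R$, write
$D_R=(I-R^*R)^{1/2}$ and $\Delta_R=(I-RR^*)^{1/2}$. Let $\D_R$ be the
closure of $\ran D_R$, and let $\delta_R$ be the rank of $\Delta_R$.

Fix a row contractive representation $\sigma=(A,B)$ on $\cH$, and put
$C=\sigma_{1,1}$. The factorizations $C=A(I\ot B)=B(I\ot A)$ give
isometries
\begin{align*}
 Z_1&:\D_C\to\D_A\oplus(E\ot\D_B), &
 Z_1D_Cy&=D_A(I\ot B)y\oplus(I\ot D_B)y,\\
 Z_2&:\D_C\to\D_B\oplus(F\ot\D_A), &
 Z_2D_Cy&=D_B(I\ot A)y\oplus(I\ot D_A)y.
\end{align*}
Let $\N_i$ be the orthogonal complement of $\ran Z_i$. Following
Sz.-Nagy and Foia\c{s} \cite{SF}, we call the $i$th factorization
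\emph{regular} if $\N_i=\{0\}$.

\begin{thm}\label{T:unique}
Let $\sigma$ be a row contractive representation.
\begin{enumerate}
\item $\sigma$ has a unique cyclic row isometric coextension if and only
if at least one of the two factorizations is regular. Equivalently,
\[
 \ran D_A\cap(E\ot\ran\Delta_B)=\{0\}\quad\text{or}\quad
 \ran D_B\cap(F\ot\ran\Delta_A)=\{0\}.
\]
If $\delta_A$ and $\delta_B$ are finite, this holds exactly when
\[
 \delta_C=\min\{\delta_A+m\delta_B,\ \delta_B+n\delta_A\}.
\]
\item $\sigma$ has a unique minimal row isometric coextension if and only
if both factorizations are regular.
\item $\sigma$ has a unique minimal row isometric dilation if and only
if both factorizations are regular and this coextension is maximal.
\end{enumerate}
\end{thm}

The proof rests on three lemmas. The first is due to Sz.-Nagy and
Foia\c{s} \cite{SF}, and we include the short argument.

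\begin{lem}\label{L:regular}
$\N_1=\{0\}$ if and only if $\ran D_A\cap(E\ot\ran\Delta_B)=\{0\}$. Also
$\delta_C\le\delta_A+m\delta_B$, and if the right side is finite then
equality holds if and only if $\N_1=\{0\}$.
\end{lem}

\begin{proof}
Put $R=I_E\ot B$. A vector $a\oplus b\in\D_A\oplus\D_R$ lies in $\N_1$
when $R^*D_Aa+D_Rb=0$. So $\N_1\ne\{0\}$ exactly when some non-zero
$y\in\ran D_A$ has $R^*y\in\ran D_R$. This last condition is equivalent
to $y\in\ran\Delta_R$. Indeed $R^*\Delta_R=D_RR^*$; and conversely, if
$R^*y=D_Rb$ then $y=\Delta_R(\Delta_Ry+Rb)$. This proves the first
claim.

The condition $\ran D_A\cap\ran\Delta_R=\{0\}$ is unchanged on passing
to the factorization $C^*=R^*A^*$. So it holds exactly when the isometry
$\Delta_Ch\mapsto\Delta_RA^*h\oplus\Delta_Ah$ has dense range in
$\D_{R^*}\oplus\D_{A^*}$. Now compare dimensions.
\end{proof}

Let $\pi=(S,T)$ be a row isometric coextension of $\sigma$ on $\K$.
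There are isometries $J_A:\D_A\to\K$ and $J_B:\D_B\to\K$ given by
$J_AD_Ax=Sx-Ax$ and $J_BD_Bx=Tx-Bx$. Define
\[
 J_1=\begin{bmatrix}J_A&S(I\ot J_B)\end{bmatrix},\qquad
 J_2=\begin{bmatrix}J_B&T(I\ot J_A)\end{bmatrix}
\]
on the target spaces of $Z_1$ and $Z_2$. Their ranges lie in the
invariant subspace generated by $\cH$, and any unitary equivalence of
coextensions which fixes $\cH$ intertwines them. Also
\begin{equation}\label{E:J}
 J_1Z_1D_Cy=\pi_{1,1}y-Cy\qquad(y\in G\ot\cH).
\end{equation}

\begin{lem}\label{L:suff}
If one factorization is regular, then the cyclic row isometric
coextension is unique. If both are regular, then in every row isometric
coextension the invariant subspace generated by $\cH$ is reducing, and
it equals $\K_C=\bigvee_k\pi_{k,k}(X_{k,k}\ot\cH)$.
\end{lem}

\begin{proof}
By symmetry we may suppose that $\N_1=\{0\}$. Given $x\in E\ot\cH$,
choose $y_r\in G\ot\cH$ with $Z_1D_Cy_r\to D_Ax\oplus0$. This choice
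depends only on $\sigma$ and $x$. By \eqref{E:J}, in every row isometric
coextension,
\begin{equation}\label{E:S}
 Sx=\lim_{r\to\infty}\big(Ax-Cy_r+\pi_{1,1}y_r\big).
\end{equation}

We claim that for $d,d'\in\bZ_+^2$, the form
$\ip{\pi_d\zeta,\pi_{d'}\zeta'}$ on $(X_d\ot\cH)\times(X_{d'}\ot\cH)$
does not depend on $\pi$. We use induction on the sum of the
coordinates of $d$ and $d'$. If $d$ or $d'$ is zero, the form is given
by $\sigma$. If both have positive first coordinate, or both have
positive second coordinate, then a common isometry $S$ or $T$ cancels
and induction applies. This leaves, up to order, $d=(k,0)$ and
$d'=(0,l)$ with $k,l\ge1$. It suffices to take $\zeta=w\ot x$ with
$w\in X_{k-1,0}$ and $x\in E\ot\cH$. By \eqref{E:S},
\[
 \pi_d\zeta=\lim_{r\to\infty}
 \big(\pi_{k-1,0}(w\ot(Ax-Cy_r))+\pi_{k,1}(w\ot y_r)\big).
\]
The first term leads to the pair of degrees $(k-1,0)$, $(0,l)$. After
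cancelling $T$, the second leads to $(k,0)$, $(0,l-1)$. Both are covered
by the induction hypothesis, and the claim follows.

Hence if $\pi$ and $\pi'$ are cyclic, the map $\pi(p)h\mapsto\pi'(p)h$,
for polynomials $p$ and $h\in\cH$, extends to a unitary. It fixes $\cH$
and intertwines $\pi$ and $\pi'$.

Now suppose that both factorizations are regular. By \eqref{E:S},
$S(E\ot\cH)\subset\K_C$. Since $E\ot X_{k,k}=X_{k,k}\ot E$, the subspace
$\K_C$ is invariant for $S$. Likewise it is invariant for $T$, so it is
the invariant subspace generated by $\cH$. As $\cH$ is coinvariant,
$\pi_{1,1}^*\K_C\subset G\ot\K_C$. The identities
$I_F\ot S^*=\pi_{1,1}^*T$ and $I_E\ot T^*=\pi_{1,1}^*S$ now show that
$\K_C$ is reducing.
\end{proof}

\begin{lem}\label{L:nec}
If neither factorization is regular, then $\sigma$ has uncountably many
inequivalent cyclic row isometric coextensions. If either one is not
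regular, then $\sigma$ has inequivalent minimal row isometric
coextensions.
\end{lem}

\begin{proof}
Let $\Lambda$ be infinite dimensional with $\dim\Lambda\ge\dim\cH$. Put
$\cP=\D_A\oplus\Lambda$ and $\Q=\D_B\oplus\Lambda$, so that $Z_i$ maps
into $\W_i$. The spaces $\W_i\ominus\ran Z_i$ both have dimension
$\dim\Lambda$. So there is a unitary $U:\W_1\to\W_2$ with $UZ_1=Z_2$
which sends any given unit vector of $\W_1\ominus\ran Z_1$ to any given
unit vector of $\W_2\ominus\ran Z_2$. On $\cH\oplus\K_1$ define
\[
 S=\begin{bmatrix}A&0\\D_A&S_U\end{bmatrix},\qquad
 T=\begin{bmatrix}B&0\\U^*D_B&T_U\end{bmatrix}.
\]
By \eqref{E:model} these are row isometries. The lower left entries of
$S(I\ot T)$ and $T(I\ot S)$ are $Z_1D_C$ and $U^*Z_2D_C$, which are
equal. The diagonal entries agree too. So $(S,T)$ is a row isometric
coextension of $\sigma$. By \eqref{E:model} again, $J_1$ is the
inclusion into $\W_1$, and $J_2$ is the restriction of $U^*$.

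Suppose that $\zeta_i\in\N_i$ are unit vectors for $i=1,2$. For each
$\omega\in\bT$, choose $U$ with $U\zeta_1=\omega\zeta_2$. Then
$\ip{J_1\zeta_1,J_2\zeta_2}=\omega$. So the restrictions of these
coextensions to the invariant subspaces generated by $\cH$ are pairwise
inequivalent.

Suppose only that $\N_2$ contains a unit vector $\zeta_2$; the case of
$\N_1$ is symmetric. If we choose $U$ so that $U^*\zeta_2$ lies in
$\Lambda\subset\cP$, then $J_2\zeta_2$ is orthogonal to $\ran S$. If
instead $U^*\zeta_2$ lies in $E\ot\Lambda\subset E\ot\Q$, then
$J_2\zeta_2$ belongs to $\ran S$. Thus $\|S^*J_2\zeta_2\|$ takes both
the values $0$ and $1$. So the restrictions to the reducing subspaces
generated by $\cH$ are inequivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unique}]
Parts (1) and (2) follow from the three lemmas, together with the
version of Lemma~\ref{L:regular} for $\N_2$.

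For (3), suppose that both factorizations are regular and that the
cyclic coextension $\pi_0$ is maximal. Let $\pi$ be a minimal row
isometric dilation, and let $\M$ be the invariant subspace generated by
$\cH$. Since $\cH$ is semi-invariant, $\pi|_\M$ is a cyclic coextension,
and so it is equivalent to $\pi_0$. By maximality $\M$ reduces $\pi$.
Hence $\pi\simeq\pi_0$.

Conversely, suppose that the minimal row isometric dilation is unique.
By (2), both factorizations are regular. By (B), $\sigma$ has a maximal
dilation, and by (A) this is row isometric. Its restriction to the
reducing subspace generated by $\cH$ is minimal and still maximal. By
uniqueness, this restriction is $\pi_0$.
\end{proof}

The defect free theorem of \cite{DPY} is the case
$\Delta_A=\Delta_B=0$. Both factorizations are then regular. As
$CC^*=I$, the range of $\pi_{1,1}$ contains $\cH$, and hence contains
$\K_C$. So the cyclic coextension is a $*$-representation. It is
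therefore maximal, and (3) applies.

\begin{eg}
Condition (1) holds whenever just one of the two rows is a coisometry or
an isometry. If $\cH=\bC$, $A=[1\ 0\dots0]$ and $B=0$, then
$(\delta_A,\delta_B,\delta_C)=(0,1,1)$. So for $m\ge2$ exactly one
factorization is regular. For the zero representation on $\bC$, neither
is regular.

For $m,n\ge2$, uniqueness also occurs when neither row is an isometry
or a coisometry. Take any triple with $\dim\cP=m-1$ and $\dim\Q=n-1$, so
that $\dim\W_1=\dim\W_2=mn-1$. By \eqref{E:model}, $\W_1$ is coinvariant
for $\pi_U$. The compression $\sigma$ to $\W_1$ has $C=0$, and
$\Delta_A$, $\Delta_B$ are the projections onto $\cP$, $U^*\Q$. Thus
\[
 \delta_C=mn-1=\delta_A+m\delta_B=\delta_B+n\delta_A ,
\]
and both factorizations are regular. Finally, the maximal
representations of Lemma~\ref{L:perturb} satisfy (3) without being
defect free.
\end{eg}

Our last example shows that a representation which is not defect free
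can have a unique minimal $*$-dilation, even though neither
factorization is regular.

\begin{eg}\label{E:star}
Take the relations $e_if_j=f_je_i$. Let $\sigma'$ be the defect free
representation on $\ell^2(\bZ)$ which sends $e_1$ and $f_1$ to the
bilateral shift, and the other generators to $0$. Let $\sigma$ be its
compression to the span of two consecutive basis vectors $\xi_0,\xi_1$.
Then $(\delta_A,\delta_B,\delta_C)=(1,1,2)$. So for $m,n\ge2$ neither
factorization is regular. Every $*$-dilation of $\sigma'$ is a
$*$-dilation of $\sigma$.

Conversely, let $(S,T)$ be a $*$-dilation of $\sigma$, with entries
$S_i$ and $T_j$. Then
$T_j^*S_i=\sum_kT_j^*S_iT_kT_k^*=S_iT_j^*$. Since
$S_1\xi_0=\xi_1=T_1\xi_0$, we get $\xi_0=S_1^kT_1^{*k}\xi_0$ for all
$k\ge0$. So $\xi_0$ lies in the unitary part of $S_1$. Also
$\ip{S_1^k\xi_0,\xi_0}=0$ for $k\ge1$. Hence $S_1$ is a bilateral shift
on the closed span $\M$ of the vectors $S_1^k\xi_0$ and $S_1^{*k}\xi_0$.
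As $T_1$ commutes with $S_1$ and $S_1^*$, it agrees with $S_1$ on $\M$.
The adjoints of the other generators therefore vanish on $\M$. Thus $\M$
is coinvariant, and the compression to $\M$ is $\sigma'$. The minimal
$*$-dilation of $\sigma'$ is unique, and hence so is that of $\sigma$.
\end{eg}

\end{document}
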